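\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[tiny]{titlesec}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Busemann's Random Simplex Inequality in Real, Complex, and Quaternionic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the random simplex inequality of Busemann and of Saroglou and Wannerer, including its equality cases. One argument covers the three scalar fields and makes no use of convexity. The inequality follows from the bathtub principle and an integration along chords, averaged over the scalars of norm one. The equality cases are read off from the second moment of the determinant.
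\end{abstract}

\section{Introduction}

Busemann's random simplex inequality \cite{Busemann} says that the simplex spanned by the origin and $n$ random points, drawn from convex bodies in $\RR^n$ of given volumes, is smallest on average when the bodies are centered balls. Saroglou and Wannerer \cite{SW} established its complex and quaternionic counterparts. The purpose of this paper is to prove their theorem by elementary means.

Let $\FF$ be one of $\RR$, $\CC$, $\HH$, and let $p=\dim_\RR\FF$. Over $\HH$, determinants are taken in the sense of Dieudonn\'e. A \emph{centered ellipsoid} is the image of the euclidean unit ball $B\subseteq\FF^n$ under an invertible $\FF$-linear map. We write $|K|$ for the volume of $K$ and $\RR_+$ for $[0,\infty)$.

\begin{theorem}[{\cite[Theorem 1.1]{SW}}]\label{thm:main}
Let $\Phi\colon\RR_+\to\RR$ be strictly increasing. For bounded measurable sets $K_1,\dots,K_n\subseteq\FF^n$, put
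$$\mathscr B(K_1,\dots,K_n)=\int_{K_1\times\dots\times K_n}\Phi(|\det(x_1,\dots,x_n)|)\,dx_1\cdots dx_n,$$
and let $B_i$ be the centered euclidean ball with $|B_i|=|K_i|$. Then
\begin{equation}\label{eq:main}
\mathscr B(K_1,\dots,K_n)\ge\mathscr B(B_1,\dots,B_n).
\end{equation}
For sets of positive volume, equality holds if and only if, up to null sets, the $K_i$ are dilates of one centered ellipsoid.
\end{theorem}

\begin{remark}
In \cite{SW} the theorem is proved for convex bodies, and the extension to measurable sets is noted in a remark. For convex bodies the words ``up to null sets'' can be deleted, since a convex body of positive volume is the closure of its interior.
\end{remark}

As observed in \cite{SW}, Steiner symmetrization can increase $\mathscr B$ when $\FF\ne\RR$. The proof given there therefore has two levels. Repeated Steiner symmetrization and the Brunn--Minkowski inequality yield a rearrangement inequality on $\FF$-lines. This shows that symmetrization in $\FF$-hyperplanes does not increase $\mathscr B$, and that operation is iterated in turn, using a convergence theorem of Bianchi, Gardner, and Gronchi. Equality is then traced through both levels and settled by the Arocha--Bracho--Montejano characterization of complex ellipsoids, which has to be extended to $\HH$.

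We need none of these results. Two observations replace them.

The first is that Steiner symmetrization does decrease $\mathscr B$ \emph{to first order and on average}. As a function of the first row, the absolute value of a determinant has the form $|a_1\lambda_1+\dots+a_n\lambda_n|$. The difficulty over $\CC$ and $\HH$ is that the $\lambda_i$ turn a common direction into $n$ different ones. A first variation, however, is a sum of $n$ terms, in each of which only one set moves. After averaging over the directions in an $\FF$-line, each term can be turned back separately. This suffices to identify the minimizer of a slightly perturbed functional.

The second is that equality for one $\Phi$ forces equality for all $\Phi$, in particular for $\Phi(t)=t^2$. For this choice the integrand is a hermitian form in each variable, and the extremal sets are sublevel sets of such forms. So they are ellipsoids.

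Apart from linear algebra and basic measure theory, the only tool is Prokhorov's compactness theorem. The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:prelim}--\ref{sec:simplex}.

\bigskip

For completeness, Section~\ref{sec:BP} derives the intersection inequality from Theorem~\ref{thm:main} by the classical route. Here $\kappa_d$ is the volume of the unit ball in $\RR^d$, and $dE$ is the invariant probability measure on the Grassmannian $\Gr_m(n,\FF)$.

\begin{theorem}[{\cite[Theorem 1.3]{SW}}]\label{thm:BI}
Let $1\le m\le n-1$. Convex bodies $K_1,\dots,K_m\subseteq\FF^n$ with interior points satisfy
\begin{equation}\label{eq:BI}
\prod_{i=1}^m|K_i|\ge\frac{(\kappa_{np})^m}{(\kappa_{mp})^n}\int_{\Gr_m(n,\FF)}\prod_{i=1}^m|K_i\cap E|^{n/m}\,dE.
\end{equation}
Equality means, for $m=1$, that $K_1w=K_1$ for all scalars $w$ of norm one, and for $m\ge2$, that the $K_i$ are dilates of one centered ellipsoid.
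\end{theorem}

\subsection{Relation to other work}

The real cases of both theorems go back to Busemann \cite{Busemann} and Busemann--Straus \cite{BS}; see Pfiefer \cite{Pfiefer} for non-convex sets and \cite{PPS} for a recent proof of the real intersection inequality by Steiner symmetrization. The complex cases were stated by Grinberg \cite{Grinberg}, whose argument is discussed in \cite{SW}. We know of no earlier complete proof over $\CC$ or $\HH$ other than that of \cite{SW}.

Although no set is moved in our proof, the quantity $\Lambda$ in Proposition~\ref{prop:key} is, up to sign, a first variation under continuous Steiner symmetrization \cite{Brock}. Lemma~\ref{lem:odd} is an infinitesimal form of the sliding of intervals used by Rogers \cite{Rogers} and Brascamp--Lieb--Luttinger \cite{BLL}. Testing an Euler--Lagrange equation against this deformation is a known way to prove symmetry, see \cite{CHVY,GPSY}. The work closest to ours in method is that of Milman--Shabelman--Yehudayoff \cite{MSY} on real intersection bodies.

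The formulation by distribution functions in Proposition~\ref{prop:dom} follows Paouris--Pivovarov \cite{PP}. The link between second moments of random simplices and ellipsoids of inertia is due to Blaschke \cite{Blaschke}. Over $\RR$, Lemma~\ref{lem:ellipsoids} is a special case of a result of Galicer--Merzbacher--Pinasco \cite[Lemma 3.4]{GMP}, obtained there from Petty's projection inequality; that paper also selects a symmetric extremizer by means of an auxiliary quadratic functional. To our knowledge, what is new here is the averaging in Proposition~\ref{prop:key} and the resulting proof as a whole.

\section{Preliminaries}\label{sec:prelim}

Vectors in $\FF^n$ are columns, scalars act on the right, and $e_1,\dots,e_n$ is the standard basis. The euclidean inner product is $\langle x,y\rangle=\operatorname{Re}(x^*y)$. Let $S=\{u\in\FF\colon|u|=1\}$, with its invariant probability measure $du$. Right multiplication by an element of $S$ is an isometry.

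\subsection{Determinants}

We use two standard facts, for which see \cite{Aslaksen} in the quaternionic case. First, $|\det A|^p$ is the factor by which the matrix $A$ multiplies volumes in $\FF^n$. Hence $|\det|$ is multiplicative, equals $1$ on unitary matrices, and factors on block triangular matrices. Second, $|\det A|^2$ is a polynomial in the real coordinates of $A$; over $\HH$ it is the Study determinant.

Part (a) of the next lemma is all that we need of the row expansion in \cite{SW}.

\begin{lemma}\label{lem:linear}
\begin{enumerate}[(a)]
\item If all rows of $A$ except the first row $(a_1,\dots,a_n)$ are fixed, then $|\det A|=|a_1\lambda_1+\dots+a_n\lambda_n|$ for some fixed $\lambda\in\FF^n$.
\item If all columns of $A$ except the first column $x$ are fixed, then $|\det A|=|\xi^*x|$ for some fixed $\xi\in\FF^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take a unit vector $w$ annihilated by the fixed rows, and a unitary matrix $U$ with first column $w$. Then $AU$ is block triangular, with diagonal blocks $\sum a_iw_i$ and a fixed matrix $C$. Put $\lambda=w\,|\det C|$. For (b), choose $w$ with $w^*y=0$ for all fixed columns $y$ and consider $U^*A$.
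\end{proof}

A \emph{hermitian form} is a function $q(x)=x^*Qx$ with $Q^*=Q$. If $q$ is positive definite, then Gram--Schmidt orthonormalization of $e_1,\dots,e_n$ gives $\{q\le1\}=gB$, where $g$ is upper triangular with positive diagonal. Every centered ellipsoid $hB$ arises in this way, from $q(x)=\|h^{-1}x\|^2$.

\subsection{The bathtub principle}

For $V>0$, let $\mathcal P(V)$ be the set of probability measures on $\FF^n$ with a density bounded by $1/V$. The following is a case of \cite[Theorem 1.14]{LL}.

\begin{lemma}\label{lem:bathtub}
Let $W\colon\FF^n\to\RR_+$ be continuous, strictly increasing along every ray from the origin, and tending to infinity at infinity. Then the only minimizer of $\int W\,d\mu$ in $\mathcal P(V)$ is the uniform distribution on a set $\Omega=\{W<c\}$ of volume $V$.
\end{lemma}
\begin{proof}
The level sets of $W$ meet each ray at most once, so they are null and a suitable $c$ exists. Let $f_0=\mathbf 1_\Omega/V$, and let $f$ be the density of $\mu\in\mathcal P(V)$. Then $\int Wf-\int Wf_0=\int(W-c)(f-f_0)$. The last integrand is non-negative, and positive almost everywhere on $\{f\ne f_0\}$.
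\end{proof}

\subsection{Chords}

Let $\Omega$ be a bounded open subset of a euclidean space, let $x\in\Omega$, and let $v$ be a unit vector. The \emph{chord} through $x$ in direction $v$ is the connected component of $\Omega\cap(x+\RR v)$ containing $x$. If $z$ is its midpoint, we put
$$M_\Omega(x,v)=\langle z,v\rangle.$$
This is a bounded Borel function, because the distances from $x$ to the two endpoints are lower semicontinuous in $(x,v)$.

\begin{lemma}\label{lem:chords}
\begin{enumerate}[(a)]
\item If $W$ is of class $C^1$ and constant on $\partial\Omega$, then $\int_\Omega M_\Omega(x,v)\,\partial_vW(x)\,dx=0$.
\item $\int_\Omega M_\Omega(x,v)\langle x,v\rangle\,dx=\int_\Omega M_\Omega(x,v)^2\,dx$.
\item If $M_\Omega(x,v)=0$ for almost all $(x,v)$, then $\Omega$ is a centered ball up to a null set.
\end{enumerate}
\end{lemma}
\begin{proof}
On each chord in direction $v$, the function $M_\Omega(\cdot,v)$ is constant, $\partial_vW$ has mean zero, and $\langle\cdot,v\rangle$ has mean $M_\Omega(\cdot,v)$. This gives (a) and (b).

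If $M_\Omega(x,v)=0$, then the midpoint of the chord is the point of $x+\RR v$ nearest to the origin, so the chord contains all points of this line of norm at most $\|x\|$. Under the assumption of (c), polar coordinates about $x$ thus show that, for almost every $x\in\Omega$, almost all of the centered ball of radius $\|x\|$ lies in $\Omega$. Hence almost every $x\in\Omega$ lies in the centered ball of volume $|\Omega|$.
\end{proof}

\section{Characterization of homothetic ellipsoids}\label{sec:ellipsoids}

\begin{lemma}\label{lem:ellipsoids}
Let $K_1,\dots,K_n\subseteq\FF^n$ be centered ellipsoids of volume $|B|$. If $|\det|\le1$ on $K_1\times\dots\times K_n$, then $K_1=\dots=K_n$.
\end{lemma}
\begin{proof}
Write $K_i=g_iB$ with $g_i$ upper triangular. Its diagonal entries $d_{i1},\dots,d_{in}>0$ have product $1$. For every permutation $\pi$, the vectors $g_ie_{\pi(i)}\in K_i$ form a triangular matrix after reordering, so
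$$d_{1\pi(1)}\cdots d_{n\pi(n)}\le1.$$
The product of the left-hand sides over all $\pi$ is $1$, so each of them is $1$. Comparing permutations that differ by a transposition gives $d_{i1}d_{jk}=d_{j1}d_{ik}$, and multiplying over $k$ gives $d_{i1}=d_{j1}$. Now $d_{i1}e_1$ is the boundary point of $K_i$ in direction $e_1$. Since the hypothesis is unitarily invariant, the boundary points agree in every direction.
\end{proof}

\section{The Busemann random simplex inequality}\label{sec:simplex}

We begin with a lemma on the real line.

\begin{lemma}\label{lem:odd}
Let $h\colon\RR\to\RR$ be continuous, odd, and non-negative on $\RR_+$. If $I_1,\dots,I_n$ are bounded intervals with midpoints $M_1,\dots,M_n$ and $\alpha_1,\dots,\alpha_n\ge0$, then
$$\Big(\sum_i\alpha_iM_i\Big)\int_{I_1\times\dots\times I_n}h\Big(\sum_i\alpha_it_i\Big)\,dt_1\cdots dt_n\ge0.$$
\end{lemma}
\begin{proof}
For $\alpha,r\ge0$, the function $s\mapsto\int_{-r}^rh(s+\alpha t)\,dt$ has the same three properties as $h$. Indeed, for $\alpha>0$ and $s\ge0$ it equals $\alpha^{-1}\int_{|s-\alpha r|}^{s+\alpha r}h$. Applying this $n$ times, we see that the expression in the lemma is $sH(s)$, where $s=\sum\alpha_iM_i$ and $H$ is odd and non-negative on $\RR_+$.
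\end{proof}

Fix a non-decreasing $C^1$ function $\phi\colon\RR\to[0,1]$ and put
$$G(x_1,\dots,x_n)=\phi(|\det(x_1,\dots,x_n)|^2).$$
We write $\partial_{i,v}G$ for the derivative of $G$ with respect to $x_i$ in direction $v$. The next proposition is the heart of the proof.

\begin{proposition}\label{prop:key}
Let $\Omega_1,\dots,\Omega_n\subseteq\FF^n$ be non-empty bounded open sets, and let $\mu$ be the uniform distribution on their product. Then
$$\Lambda(v)=\sum_{i=1}^n\int M_{\Omega_i}(x_i,v)\,\partial_{i,v}G(x_1,\dots,x_n)\,d\mu$$
has non-negative mean over the unit sphere of $\FF^n$.
\end{proposition}
\begin{proof}
It suffices to show that $\int_S\Lambda(eu)\,du\ge0$ for every unit vector $e$, and by unitary invariance we may take $e=e_1$. Write $x_i=(a_i,y_i)\in\FF\times\FF^{n-1}$. Fix $y_1,\dots,y_n$, and let $A_i=\{a\in\FF\colon(a,y_i)\in\Omega_i\}$ and $A=A_1\times\dots\times A_n$. By Lemma~\ref{lem:linear}(a), we have $G=\phi(|\sigma|^2)$ with $\sigma=\sum a_j\lambda_j$. Hence
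$$\partial_{i,e_1u}G=2\phi'(|\sigma|^2)\langle\sigma,u\lambda_i\rangle,\qquad M_{\Omega_i}(x_i,e_1u)=M_{A_i}(a_i,u).$$
By Fubini's theorem, it is enough to prove that
$$L=\sum_{i=1}^n\int_S\int_AM_{A_i}(a_i,u)\,\phi'(|\sigma|^2)\,\langle\sigma,u\lambda_i\rangle\,da\,du\ge0.$$

Choose $w_i\in S$ with $w_i\lambda_i=|\lambda_i|$, and \emph{in the $i$th summand replace $u$ by $uw_i$}. This gives
$$L=\int_S\int_A\Big(\sum_i|\lambda_i|\,M_{A_i}(a_i,uw_i)\Big)\,\phi'(|\sigma|^2)\,\langle\sigma,u\rangle\,da\,du.$$
Now fix $u$ and use the orthogonal coordinates $a_i=(z_i+t_iu)w_i$, where $t_i\in\RR$ and $\langle z_i,u\rangle=0$. Then $\sigma=z+tu$ with $z=\sum|\lambda_i|z_i$ and $t=\sum|\lambda_i|t_i$, so
$$\phi'(|\sigma|^2)\,\langle\sigma,u\rangle=t\,\phi'(|z|^2+t^2)=:h(t).$$
For fixed $z_1,\dots,z_n$, each $t_i$ ranges over countably many disjoint intervals, and on each of them $M_{A_i}(a_i,uw_i)$ is the midpoint of that interval. By Lemma~\ref{lem:odd}, every product of such intervals makes a non-negative contribution to $L$.
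\end{proof}

From now on, $K_1,\dots,K_n$ are bounded measurable sets of positive volume. Let $X_i$ be independent and uniformly distributed in $K_i$, and put $D=|\det(X_1,\dots,X_n)|$. Define $D_0$ in the same way for the balls $B_1,\dots,B_n$.

\begin{proposition}\label{prop:dom}
$\PP(D>s)\ge\PP(D_0>s)$ for every $s\ge0$.
\end{proposition}
\begin{proof}
Let $\varepsilon>0$. Over all $\mu_i\in\mathcal P(|K_i|)$, we minimize
$$J(\mu_1,\dots,\mu_n)=\int\Big(G+\varepsilon\sum_i\|x_i\|^2\Big)\,d\mu_1\cdots d\mu_n.$$
A minimizing sequence has bounded second moments, so by Prokhorov's theorem it has a weakly convergent subsequence. The sets $\mathcal P(V)$ are weakly closed, products of weakly convergent sequences converge weakly \cite{Billingsley}, and the integrand is continuous and non-negative. Hence the limit $(\mu_1,\dots,\mu_n)$ is a minimizer.

In particular, $\mu_i$ minimizes the integral of
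$$W_i(x_i)=\int G\prod_{j\ne i}d\mu_j+\varepsilon\|x_i\|^2.$$
The first term is continuous and non-decreasing along rays, so Lemma~\ref{lem:bathtub} applies. Thus $\mu_i$ is the uniform distribution on a bounded open set $\Omega_i=\{W_i<c_i\}$ of volume $|K_i|$. As all $\mu_j$ have bounded support, $W_i$ is of class $C^1$ and may be differentiated under the integral sign. It is constant on $\partial\Omega_i$, so Lemma~\ref{lem:chords}(a) and (b) give, for every unit vector $v$,
$$0=\sum_i\int M_{\Omega_i}(\cdot,v)\,\partial_vW_i\,d\mu_i=\Lambda(v)+2\varepsilon\sum_i\int M_{\Omega_i}(\cdot,v)^2\,d\mu_i.$$
Averaging over $v$ and using Proposition~\ref{prop:key}, we find that $M_{\Omega_i}=0$ almost everywhere. By Lemma~\ref{lem:chords}(c), $\mu_i$ is the uniform distribution on $B_i$. Consequently,
$$\EE\,\phi(D_0^2)\le\min J\le\EE\,\phi(D^2)+\varepsilon\sum_i\EE\|X_i\|^2.$$
Let $\varepsilon\to0$, and then let $\phi$ tend pointwise to $\mathbf 1_{(s^2,\infty)}$.
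\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some $K_i$ is null, both sides of \eqref{eq:main} vanish. Otherwise, \eqref{eq:main} says that $\EE\,\Phi(D)\ge\EE\,\Phi(D_0)$. Let $\gamma$ and $\gamma_0$ be the quantile functions of $D$ and $D_0$. Proposition~\ref{prop:dom} gives $\gamma\ge\gamma_0$, whence
$$\EE\,\Phi(D)-\EE\,\Phi(D_0)=\int_0^1\big(\Phi(\gamma(t))-\Phi(\gamma_0(t))\big)\,dt\ge0.$$
This proves \eqref{eq:main}. As $\Phi$ is strictly increasing, it also shows that equality holds if and only if $D$ and $D_0$ have the same distribution.

If the $K_i$ are dilates of a centered ellipsoid, then $K_i=gB_i$ for one matrix $g$ with $|\det g|=1$, and the distributions agree.

Conversely, suppose that they agree. Dilating the $K_i$ multiplies $D$ and $D_0$ by the same constant, so we may assume that $|K_i|=|B|$ for all $i$. By Lemma~\ref{lem:linear}(b),
$$q(x)=\EE\,|\det(x,X_2,\dots,X_n)|^2$$
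is an average of hermitian forms, hence a hermitian form. It is positive definite, because $x,X_2,\dots,X_n$ are almost surely linearly independent when $x\ne0$. We have $\EE\,q(X_1)=\EE D^2=\EE D_0^2$. So, by \eqref{eq:main} for $\Phi(t)=t^2$, no bounded set of volume $|B|$ gives $q$ a smaller mean than $K_1$ does. By Lemma~\ref{lem:bathtub}, $K_1$ agrees up to a null set with a centered ellipsoid $\{q\le c\}$. The same holds for every $K_i$, and we replace the $K_i$ by these ellipsoids.

Finally, $D_0\le1$ by Hadamard's inequality. Hence $D\le1$ almost surely, and by continuity $|\det|\le1$ on $K_1\times\dots\times K_n$. Lemma~\ref{lem:ellipsoids} shows that the $K_i$ coincide.
\end{proof}

\begin{remark}
Boundedness can be weakened to finite volume. Proposition~\ref{prop:dom} extends by applying it to the sets $K_i\cap RB$ and letting $R\to\infty$. In the equality case, $\EE\,q(X_1)<\infty$ shows that the subspace $\{q<\infty\}$ has positive measure, so $q$ is finite and the proof goes on as before.
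\end{remark}

\section{The linear Blaschke--Petkantschin formula}\label{sec:BP}

The following formula is known for all three fields, see \cite{Forrester,SW}. For $x_1,\dots,x_m\in E$, the determinant refers to an orthonormal basis of $E$.

\begin{lemma}\label{lem:BP}
There is a constant $c=c(m,n,p)>0$ such that every Borel function $f\ge0$ on $(\FF^n)^m$ satisfies
$$\int_{(\FF^n)^m}f\,dx=c\int_{\Gr_m(n,\FF)}\int_{E^m}f\,|\det(x_1,\dots,x_m)|^{(n-m)p}\,dx\,dE.$$
\end{lemma}
\begin{proof}
By averaging, we may assume that $f$ is unitarily invariant. The inner integral on the right is then independent of $E$, and we take $E=\FF^m$. For $k=1,\dots,m$ in turn, use polar coordinates for the last $n-k+1$ entries of $x_k$, and rotate that part of $x_k$ into the direction $e_k$. The left-hand side becomes a constant multiple of $\int f(T)\prod_kt_{kk}^{(n-k+1)p-1}\,dT$, taken over the upper triangular $m\times m$ matrices with positive diagonal. The same computation in $E$ produces the exponents $(m-k+1)p-1$, and the factor $|\det T|^{(n-m)p}$ makes up the difference.
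\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BI}]
Apply Lemma~\ref{lem:BP} to the indicator function of $K_1\times\dots\times K_m$, and Theorem~\ref{thm:main} in each $E$ with $\Phi(t)=t^{(n-m)p}$. By homogeneity, the value of $\mathscr B$ on centered balls in $E$ is a constant times the product of their volumes raised to the power $n/m$. This gives \eqref{eq:BI} with some constant. Equality holds if and only if, for almost every $E$, either some $K_i\cap E$ is null or the $K_i\cap E$ are dilates of one centered ellipsoid in $E$. The bodies named in the theorem satisfy this condition, and taking $K_i=B$ identifies the constant.

Assume now that equality holds. The subspaces $E$ that meet the interior of every $K_i$ form a non-empty open set. For one of them, therefore, the origin lies in the relative interior of each $K_i\cap E$, and hence in the interior of each $K_i$. So no section is null, and the gauge functions $N_i$ of the $K_i$ are continuous. For almost every $E$, and by continuity for every $E$, all $x,y\in E$ and $w\in S$ satisfy
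\begin{gather*}
N_i(xw)=N_i(x),\qquad N_i(x)N_j(y)=N_i(y)N_j(x),\\
N_i(x+y)^2+N_i(x-y)^2=2N_i(x)^2+2N_i(y)^2.
\end{gather*}
For $m=1$, the first identity is the assertion. For $m\ge2$, any two vectors lie in some $E$. Then the $N_i$ are proportional, and $N_1(x)^2=\langle x,Qx\rangle$ for a positive definite self-adjoint $\RR$-linear map $Q$. By the first identity, $Q$ commutes with the isometries $x\mapsto xw$. Thus $Q$ is $\FF$-linear, $N_1^2$ is a hermitian form, and $K_1$ is a centered ellipsoid.
\end{proof}

\end{document}
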